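\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\DPA}{\mathrm{DPA}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of smoothing and adaptation\\ for shifted P\'olya tree ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.~Randrianarisoa has shown that repeatedly averaging shifted copies of a truncated P\'olya tree gives a prior whose posterior contracts at rate $(\log n/n)^{\alpha/(2\alpha+1)}$, in the Hellinger and $L^1$ distances, around positive densities of any H\"older regularity $\alpha>0$. A hyperprior on the depth makes the result adaptive. We give a short, self-contained proof of both statements. We read the prior as a P\'olya tree on the weights of a finite mixture. Three elementary lemmas then reduce the problem to Markov's inequality. The proof uses no tests, covering numbers, Kullback--Leibler neighbourhoods or spline theory, and it treats finite and infinite forests together. It also shows that $\sqrt n$ shifts per averaging step are enough.
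\end{abstract}

\section{Introduction}

A single tree produces a histogram, and histograms cannot take advantage of more than one derivative. Accordingly, optimal rates for Bayesian trees and forests \cite{RvdP} and for P\'olya trees \cite{Castillo} were first obtained for H\"older regularities $\alpha\le1$. Averaging can lift this restriction. Arlot and Genuer \cite{AG} proved that a forest of randomly shifted regular partitions is rate-optimal for twice differentiable regression functions, away from the endpoints.

Randrianarisoa \cite{R} iterated this averaging and applied it to a P\'olya tree. The resulting Discrete P\'olya Aggregation (DPA) prior reaches the minimax rate in density estimation, up to a logarithm, for every $\alpha>0$, and it can do so adaptively. The proof in \cite{R} checks the hypotheses of the general theorem of Ghosal, Ghosh and van der Vaart \cite{GGV}. It identifies infinite forests with splines, imports an approximation theorem for B-splines with positive coefficients \cite[Lemma E.4]{GV}, and moves between periodic and non-periodic splines. It then bounds covering numbers and Kullback--Leibler divergences. Both bounds are transferred to finite forests through an estimate of the discretization error. We know of no other proof. The closest general theory, that of Shen and Ghosal \cite{SG} for B-spline series, also rests on entropy bounds and spline approximation.

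The present proof is built on three observations. First, a forest is a mixture of a few fixed densities. Counting labels therefore bounds all the likelihoods at once, whatever the shapes of these densities. Second, the randomized correction at the endpoints is just one more split of the tree, with a uniform proportion. The marginal likelihood can thus be bounded below in a single step. Third, a telescoping sum shows that averaging shifts preserves the leading term of a polynomial \emph{exactly}, even with finitely many shifts. This yields an explicit approximation of the true density by a finite forest, so the infinite forest is not needed as an intermediate object.

The tools have well-known origins. Splitting the likelihood into two square roots, one of which is bounded by its maximum, is an idea of Walker and Hjort \cite{WH}; see \cite{WLP,Zhang} for other arguments without tests. Counting labels is the method of types \cite{Csiszar}, used here to bound Shtarkov's integral \cite{Shtarkov}; the expansion over labels also appears in \cite{SG}, for computation. Negative moments of likelihood ratios control posterior denominators in \cite{SW,Xing}. Matching the splits of a P\'olya tree to those of a target is standard \cite{Lavine} and is also done in \cite{R}. Our approximant is a truncated Neumann series, as in the quasi-interpolation of Chui and Diamond \cite{CD} and in the Gaussian mixtures of \cite{KRV}. What we add is their combination through the three observations above. None of these works, and no lemma of \cite{R}, is invoked in the proofs.

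Section~\ref{sec:agg} recalls the model and the prior. Section~\ref{sec:results} states the results, Section~\ref{sec:disc} comments on them, and Section~\ref{sec:proofs} contains all the proofs.

\section{Aggregation of a P\'olya tree}\label{sec:agg}

\subsection{Framework.}

We observe an i.i.d.\ sample $X=(X_1,\dots,X_n)$ from a density $f_0$ on $\Omega=[0,1)$, and $\E_{f_0}$ is the corresponding expectation. The posterior of a prior $\Pi$ is $\Pi[\,\cdot\mid X]$. Integrals of densities are over $\Omega$. The Hellinger distance is given by $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$, so that $\norm{f-g}_1\le2h(f,g)$. The symbols $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ are the usual floor and ceiling.

Throughout, $\alpha>0$, $r=\lceil\alpha\rceil-1$, and $f_0$ is $r$ times differentiable with
\begin{equation}\label{eq:f0}
H:=\sup_{x\ne y}\frac{|f_0^{(r)}(x)-f_0^{(r)}(y)|}{|x-y|^{\alpha-r}}<\infty,
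\qquad f_0\ge\rho>0 .
\end{equation}
We set
\[
\kappa_n=\Big(\frac n{\log n}\Big)^{\frac1{2\alpha+1}},\qquad
\epsilon_n=\kappa_n^{-\alpha},\qquad\text{so that}\qquad n\epsilon_n^2=\kappa_n\log n .
\]

\subsection{Forests of shifted trees.}

Fix a depth $L\ge1$, an order $m\ge0$ and a number of shifts $q\in\N^*\cup\{\infty\}$. Put $K=2^L$. Let $V$ be uniform on $\{0,1/q,\dots,(q-1)/q\}$, or on $[0,1)$ if $q=\infty$. Let $S$ be the sum of $m$ independent copies of $V$. For a nonnegative vector $u=(u_i)_{-m\le i<K}$, define on $\Omega$
\begin{equation}\label{eq:forest}
F_u(x)=\E\,u_{\lfloor Kx-S\rfloor},\qquad f_u=F_u\Big/\int F_u ,
\end{equation}
the latter when $\int F_u>0$. Thus $F_u$ is obtained from the histogram $x\mapsto u_{\lfloor Kx\rfloor}$ by averaging over the shifts $V/K$, $m$ times in succession. We call $f_u$ a \emph{forest} of depth $L$ and order $m$. It is unchanged when $u$ is multiplied by a positive constant.

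\subsection{The DPA prior.}\label{sec:dpa}

Suppose that $m<K/2$, and fix $U\ge1$ and positive numbers $\mathcal A=(a_l)$. For $1\le j\le m$, let $\omega_j\in(0,1)$ be the probability that a sum of $m+1$ independent uniform variables on $[0,1]$ is at most $j$. The prior $\DPA(m,L,q,\mathcal A,U)$ of \cite{R} is the law of the output of the following steps.
\begin{enumerate}
\item \emph{Tree.} Send a unit mass down the complete binary tree of depth $L$. Each node at level $l-1$ divides its mass between its children in proportions $Y$ and $1-Y$, where $Y\sim\mathrm{Beta}(a_l,a_l)$, independently over nodes. Let $\Theta_0,\dots,\Theta_{K-1}$ be the masses of the leaves.
\item \emph{Endpoints.} Put $u_i=\Theta_i$ for $0\le i<K-m$. Given $\Theta$, draw independently for $1\le j\le m$
\begin{equation}\label{eq:unif}
u_{K-j}\sim\mathcal U\Big[\,0\vee\frac{\Theta_{K-j}-(1-\omega_j)U}{\omega_j},\ U\wedge\frac{\Theta_{K-j}}{\omega_j}\Big],
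\end{equation}
and define $u_{-j}\ge0$ by $\omega_ju_{K-j}+(1-\omega_j)u_{-j}=\Theta_{K-j}$.
\item \emph{Aggregation.} Output $f_u$.
\end{enumerate}
In \cite{R}, $u$ is extended to a $(K+m)$-periodic sequence, but only the period written here affects the output. As in that paper, we assume that for some $\beta,\delta>0$ and $R\ge1$,
\begin{equation}\label{eq:a}
\delta n^{-\beta}\le a_l\le R\qquad\text{for all }l .
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Posterior contraction rates for DPA.}

We begin with known regularity. In the statements, $d$ is either the Hellinger or the $L^1$ distance.

\begin{theorem}\label{thm:fixed}
Assume \eqref{eq:f0} and \eqref{eq:a}. Let $U_n\to\infty$, let $q_n\ge\sqrt n$ be integers, and let $L_n$ be the integer closest to $\log_2\kappa_n$. Take $\Pi=\DPA(r,L_n,q_n,\mathcal A,U_n)$. There is a constant $M$, depending only on $\alpha,\rho,H,\beta,R$, such that for all large $n$,
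\begin{equation}\label{eq:main}
\E_{f_0}\Pi\big[d(f,f_0)>M\epsilon_n\mid X\big]\le6e^{-n\epsilon_n^2}.
\end{equation}
\end{theorem}

For unknown regularity, the depth is random and determines the order through
\[
\xi(l,n)=\Big\lceil\frac12\Big(\frac1l\log_2\frac n{\log n}-1\Big)\Big\rceil-1 .
\]

\begin{theorem}\label{thm:adapt}
Assume \eqref{eq:f0} and \eqref{eq:a}, and let $U_n,q_n$ be as in Theorem~\ref{thm:fixed}. Let $\Pi$ be the prior which draws $l\ge1$ with probability proportional to $2^{-l2^l}$, and then
\[
f\mid l\sim\DPA(\xi(l,n),l,q_n,\mathcal A,U_n).
\]
Then \eqref{eq:main} holds for all large $n$, with $M$ depending only on $\alpha,\rho,H,\beta,R$.
\end{theorem}

At very small and very large depths the requirement $0\le\xi(l,n)<2^{l-1}$ fails, so a convention is needed. Our proof allows such a depth $l$ to be deleted from the hyperprior. It also allows it to carry an arbitrary law on the forests of depth $l$ and of any one order $m\le\log_2n$.

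Theorem~1 of \cite{R} is the case $q_n=n$ of Theorem~\ref{thm:fixed}. Theorem~2 of \cite{R} is the case $U_n=\log n$ and $q_n=v_nn\log^3n$, $v_n\to\infty$, of Theorem~\ref{thm:adapt}.

\subsection{Extension to infinite forests.}

For $q=\infty$, the construction of Section~\ref{sec:dpa} gives the Continuous P\'olya Aggregation (CPA) prior of \cite{R}. The next statement contains Theorem~3 of that paper.

\begin{theorem}\label{thm:cpa}
Theorems~\ref{thm:fixed} and~\ref{thm:adapt} remain true with $q_n=\infty$.
\end{theorem}

\section{Discussion.}\label{sec:disc}

The proof needs precise information on the prior at one depth only. At the other moderate depths it uses just the number of mixture components, and at large depths just the total prior mass. This is why adaptation costs almost nothing, although the order $\xi(l,n)$ is unbounded.

The number of shifts matters in a single place, where a point is rounded to a grid of step $1/(qK)$. For $\alpha\le1$, any $q$ will do. For $\alpha>1$, the proof of Theorem~\ref{thm:fixed} only needs $q_n/\kappa_n^{\alpha-1}\to\infty$. This order cannot be lowered. Indeed, forests are constant on the cells of the grid, so they stay at $L^1$ distance at least $1/(4qK)$ from the density $x+1/2$. The supplement of \cite{R} states a related sufficient condition, $q_n\ge2^{\alpha L_n}$, for periodic densities and a prior without the endpoint step.

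We do not consider the separate Spline P\'olya Tree prior of \cite[Theorem~4]{R}. Its definition involves a positive part, which destroys the mixture structure.

\section{Proofs}\label{sec:proofs}

\subsection{Link with finite mixtures}\label{sec:mix}

By \eqref{eq:forest}, $F_u=\sum_iu_iB_i$ with $B_i(x)=\Prob(\lfloor Kx-S\rfloor=i)\ge0$. Hence \emph{the forests of given depth, order and number of shifts are convex combinations of at most $K+m$ fixed densities}, namely the nonzero $B_i$ after normalization. The likelihoods of such a family have a small envelope.

\begin{lemma}\label{lem:envelope}
Let $\phi_1,\dots,\phi_p$ be densities on $\Omega$. There is a function $\Phi$ on $\Omega^n$, with integral at most $(n+1)^p$, such that $\prod_{k=1}^nf(x_k)\le\Phi(x)$ for all $x\in\Omega^n$ and all convex combinations $f$ of the $\phi_i$.
\end{lemma}

\begin{proof}
Sort the label sequences $z\in\{1,\dots,p\}^n$ by their vector of counts $\nu\in\{0,\dots,n\}^p$. Let $g_\nu(x)$ be the average of $\prod_k\phi_{z_k}(x_k)$ over the sequences with counts $\nu$. This is a density on $\Omega^n$. For $f=\sum_i\gamma_i\phi_i$, expanding the product gives
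\[
\prod_kf(x_k)=\sum_\nu P_\gamma(\nu)\,g_\nu(x)\le\sum_\nu g_\nu(x)=:\Phi(x),
\]
where $P_\gamma$ is the multinomial law. The sum has at most $(n+1)^p$ terms.
\end{proof}

We turn to the law of $u$. Put $c_i=1$ for $0\le i<K-m$, and put $c_{K-j}=\omega_j$ and $c_{-j}=1-\omega_j$ for $1\le j\le m$. Then $c:=\min_ic_i>0$ depends only on $m$, and the weights $w_i=c_iu_i$ sum to one. (For $q=\infty$ and an independent copy $V'$ of $V$, one has $K\int B_i=\Prob(0\le i+S+V'<K)=c_i$. So $f_u=KF_u$, in agreement with the definition of CPA in \cite{R}.)

If $U\ge1/c$, the interval in \eqref{eq:unif} is $[0,\Theta_{K-j}/\omega_j]$, because $\Theta_{K-j}\le1$. The endpoint step then reads
\[
(w_{K-j},\,w_{-j})=\Theta_{K-j}\,(Y_j,\,1-Y_j),
\]
where the $Y_j$ are independent $\mathrm{Beta}(1,1)$ variables, independent of $\Theta$. In other words, \emph{$w$ is the vector of leaf masses of a P\'olya tree with $K+m$ leaves, $K+m-1$ splits and depth at most $L+1$.}

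\begin{lemma}\label{lem:marginal}
Assume \eqref{eq:a} and $U\ge1/c$. Let $\Pi_L=\DPA(m,L,q,\mathcal A,U)$ and $b=\beta+R+3$. Suppose that $u^*$ has positive coordinates and that $w_i^*:=c_iu_i^*/\sum_jc_ju_j^*\ge1/n$ for all $i$. If $n$ is large enough in terms of $\beta,R,\delta$, then for all $x\in\Omega^n$,
\[
\int\prod_{k=1}^nf(x_k)\,d\Pi_L(f)\ \ge\ n^{-b(K+m)}\prod_{k=1}^nf_{u^*}(x_k).
\]
\end{lemma}

\begin{proof}
Rescale $u^*$ so that $w_i^*=c_iu_i^*$, and place the masses $w^*$ on the leaves of the tree just described. At each split, let $y$ be the proportion of the $w^*$-mass of the node that goes to its first child. Then $y\ge1/n$ and $1-y\ge1/n$. Consider the event that $|Y-y|\le n^{-3}$ at every split.

On this event, $Y/y$ and $(1-Y)/(1-y)$ lie in $[1-n^{-2},1+n^{-2}]$. Each ratio $u_i/u_i^*=w_i/w_i^*$ is a product of at most $L+1$ such factors. Since the $B_i$ are nonnegative,
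\[
f_u\ge\Big(\frac{1-n^{-2}}{1+n^{-2}}\Big)^{L+1}f_{u^*}\ge(1-2n^{-2})^{L+1}f_{u^*}.
\]
The hypothesis on $w^*$ forces $2^L\le n$. So for large $n$, $\prod_kf_u(x_k)\ge\frac12\prod_kf_{u^*}(x_k)$.

It remains to bound the probability of the event. Every split is $\mathrm{Beta}(a,a)$ with $\delta n^{-\beta}\le a\le R$; for large $n$ this includes $a=1$. We have
\[
\int_0^1(t(1-t))^{a-1}dt\le4\int_0^{1/2}t^{a-1}dt\le\frac4a,
\]
and $t(1-t)\ge1/(4n)$ whenever $|t-y|\le n^{-3}$. Hence, for large $n$,
\[
\Prob(|Y-y|\le n^{-3})\ge2n^{-3}\cdot\frac a4\,(4n)^{1-R}\ge n^{-b}.
\]
The $K+m-1$ splits are independent and $\frac12\ge n^{-b}$, which proves the claim.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorems~\ref{thm:fixed}, \ref{thm:adapt} and~\ref{thm:cpa}]
Let $\sqrt n\le q_n\le\infty$, and write $\kappa=\kappa_n$ and $s=n\epsilon_n^2=\kappa\log n$. All inequalities are for large $n$. The constants $C_0,C_1,C_2$ depend only on $\alpha,\rho,H,\beta,R$.

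Bayes' formula does not depend on the normalization of the prior. We may therefore write $\Pi=\sum_l\pi_l\Pi_l$, where $\Pi_l$ is the law at depth $l$ and $\sum_l\pi_l\le1$. In the setting of Theorem~\ref{thm:fixed} the only nonzero weight is $\pi_{L_n}=1$. In that of Theorem~\ref{thm:adapt}, $\pi_l=2^{-l2^l}$, or $0$ at a deleted depth. Put
\[
\Lambda(f)=\prod_{k=1}^n\frac{f(X_k)}{f_0(X_k)},\qquad D=\int\Lambda\,d\Pi .
\]

\medskip\noindent\emph{1) The denominator.}
There is a depth $L$ whose size $K=2^L$ and order $m$ satisfy
\begin{equation}\label{eq:good}
\kappa/2\le K\le2\kappa,\qquad\alpha-1\le m\le\alpha+1,\qquad\pi_L\ge e^{-s}.
\end{equation}
For Theorem~\ref{thm:fixed}, take $L=L_n$. For Theorem~\ref{thm:adapt}, take $L=\lfloor\log_2\kappa\rfloor$. Then the quantity inside the ceiling in $\xi(L,n)$ is at least $\alpha$ and tends to $\alpha$, and $\pi_L=e^{-K\log K}\ge e^{-s}$. In particular $0\le m<K/2$, $K+m\le3\kappa$ and $U_n\ge1/c$.

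Lemma~\ref{lem:approx} below gives a vector $u^*$, with coordinates in $[\rho/2,\norm{f_0}_\infty+1]$, such that $F=F_{u^*}$ satisfies
\[
\norm{F-f_0}_\infty\le C_0\epsilon_n .
\]
Indeed, the last term of \eqref{eq:approx} is at most $HK^{-\alpha}$ if $\alpha\le1$. If $\alpha>1$, then $f_0$ is Lipschitz and this term is $O(n^{-1/2})=o(\epsilon_n)$.

Now $F\ge\rho/2$, and $Z:=\int F\le2$. Since $Z(2-Z)\le1$,
\[
\E_{f_0}\Lambda(f_{u^*})^{-1}=\Big(Z\int\frac{f_0^2}F\Big)^n
=\Big(Z\int\frac{(f_0-F)^2}F+Z(2-Z)\Big)^n\le e^{4C_0^2s/\rho}.
\]
By the bounds on $u^*$, all its weights $w_i^*$ are of order $1/K$, so they exceed $1/n$. Lemma~\ref{lem:marginal} and \eqref{eq:good} give $D\ge e^{-s}n^{-3b\kappa}\Lambda(f_{u^*})$. With $C_1=1+3b+4C_0^2/\rho$, we obtain
\begin{equation}\label{eq:D}
\E_{f_0}D^{-1}\le e^{C_1s}.
\end{equation}

\medskip\noindent\emph{2) Complexity of the prior.}
Let $C_2=(2\alpha+2)(C_1+3)$. Call a depth $l$ \emph{deep} if $2^l>C_2\kappa$, and \emph{shallow} otherwise. Let $N=\sum_{l\text{ deep}}\pi_l\int\Lambda\,d\Pi_l$. In the setting of Theorem~\ref{thm:fixed}, $N=0$. In that of Theorem~\ref{thm:adapt}, the $\pi_l$ are bounded by a sequence that at least halves at each step. As $\E_{f_0}\Lambda(f)=1$ and $\log\kappa\sim\log n/(2\alpha+1)$,
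\begin{equation}\label{eq:N}
\E_{f_0}N=\sum_{l\text{ deep}}\pi_l\le2e^{-C_2\kappa\log\kappa}\le e^{-(C_1+3)s}.
\end{equation}

All orders are at most $\log_2n$. By Section~\ref{sec:mix}, the draws from all shallow depths are thus convex combinations of a single list of at most
\[
\sum_{l\text{ shallow}}(2^l+\log_2n)\le3C_2\kappa
\]
densities. Take $\Phi$ from Lemma~\ref{lem:envelope} and put $\bar\Lambda=\Phi(X)/\prod_kf_0(X_k)$. Then $\Lambda(f)\le\bar\Lambda$ for all these draws, and
\begin{equation}\label{eq:env}
\E_{f_0}\bar\Lambda\le(n+1)^{3C_2\kappa}\le e^{4C_2s}.
\end{equation}

\medskip\noindent\emph{3) Conclusion.}
Let $\mathcal B=\{f:h(f,f_0)>M\epsilon_n\}$ and $W=\int_{\mathcal B}\Lambda^{1/2}d\Pi$. Since $\E_{f_0}\Lambda(f)^{1/2}=(1-h^2(f,f_0)/2)^n$, Fubini's theorem gives
\begin{equation}\label{eq:W}
\E_{f_0}W\le e^{-M^2s/2}.
\end{equation}
At the shallow depths $\Lambda\le\bar\Lambda^{1/2}\Lambda^{1/2}$, and so
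\[
\Pi[\mathcal B\mid X]\le D^{-1}\big(\bar\Lambda^{1/2}W+N\big).
\]
By Markov's inequality, outside an event of probability at most $4e^{-s}$, each of $D^{-1}$, $N$, $\bar\Lambda$ and $W$ is at most $e^s$ times its bound in \eqref{eq:D}--\eqref{eq:W}. In that case,
\[
\Pi[\mathcal B\mid X]\le e^{(C_1+2C_2+5/2-M^2/2)s}+e^{-s}.
\]
For $M^2=2C_1+4C_2+7$ the right-hand side is $2e^{-s}$. This proves \eqref{eq:main} for $d=h$. Doubling $M$ proves it for the $L^1$ distance.
\end{proof}

\subsection{Approximation theory for forests.}

It remains to construct $u^*$. Let $\operatorname{osc}(\eta)=\sup\{|f_0(x)-f_0(y)|:x,y\in\Omega,\ |x-y|\le\eta\}$, and set $1/\infty=0$.

\begin{lemma}\label{lem:approx}
Assume \eqref{eq:f0} and fix an integer $m\ge\alpha-1$. For all large $K$ and every $q\in\N^*\cup\{\infty\}$, there is a vector $u^*$ with coordinates in $[\rho/2,\norm{f_0}_\infty+1]$ such that
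\begin{equation}\label{eq:approx}
\norm{F_{u^*}-f_0}_\infty\le2^{m+1}(m+1)^{2\alpha}HK^{-\alpha}+\operatorname{osc}\Big(\frac1{qK}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=q^{-1}\Z$, or $\Gamma=\R$ if $q=\infty$. For locally bounded Borel functions $g$ on $\Gamma$, define
\[
Qg(t)=\E\,g(\lfloor t-S\rfloor),\qquad Tg=g-Qg .
\]
Since $t-m-1\le\lfloor t-S\rfloor\le t$, induction on $k$ gives
\begin{equation}\label{eq:local}
|T^kg(t)|\le2^k\sup\{|g(t')|:t-k(m+1)\le t'\le t\}.
\end{equation}

\medskip\noindent\emph{1) $T$ lowers the degree of polynomials.}
Consider the commuting operators
\[
Ag(t)=\E\,g(t-V),\qquad\Delta g(t)=g(t)-g(t-1),\qquad\partial g(t)=q\big(g(t)-g(t-1/q)\big).
\]
For $q=\infty$, $\partial$ is the derivative in the sense of distributions. We have $Qg=A^m(g\circ\lfloor\cdot\rfloor)$, and $\partial A=\Delta$ by telescoping (or by the fundamental theorem of calculus).

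Clearly $T$ annihilates constants. Let $P$ be a polynomial of degree $k$, $1\le k\le m$, with leading coefficient $a$. Then $\Delta^kP=\partial^kP=k!\,a$, and therefore
\[
\partial^kQP=A^{m-k}\Delta^k(P\circ\lfloor\cdot\rfloor)=A^{m-k}\big((\Delta^kP)\circ\lfloor\cdot\rfloor\big)=k!\,a=\partial^kP .
\]
So $\partial^kTP=0$, which means that $TP$ is a polynomial of degree less than $k$ on $\Gamma$. (For $q=\infty$ this holds everywhere, as $TP$ is continuous.) Iterating, we find
\begin{equation}\label{eq:nil}
T^{m+1}P=0\qquad\text{whenever }\deg P\le m .
\end{equation}

\medskip\noindent\emph{2) The approximant.}
The function $f_0^{(r)}$ extends continuously to $[0,1]$. Continue it by constants on both sides and integrate $r$ times. This extends $f_0$ to $\R$ without changing $H$. Put
\[
g(t)=f_0(t/K),\qquad G=\sum_{k=0}^mT^kg,\qquad u_i^*=G(i)\quad(-m\le i<K).
\]
As $Q=I-T$, we have $QG=g-T^{m+1}g$. Fix $t\in\Gamma$ and let $P$ be the Taylor polynomial of $g$ at $t$, of order $r\le m$. Then $|g(t')-P(t')|\le H(|t'-t|/K)^\alpha$. By \eqref{eq:nil} and \eqref{eq:local},
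\[
|QG(t)-g(t)|=|T^{m+1}(g-P)(t)|\le2^{m+1}(m+1)^{2\alpha}HK^{-\alpha}.
\]
For $x\in\Omega$, let $t$ be the largest point of $\Gamma$ with $t\le Kx$. Since $S\in\Gamma$ and $\Z\subset\Gamma$, we have $\lfloor Kx-S\rfloor=\lfloor t-S\rfloor$, hence $F_{u^*}(x)=QG(t)$. Also $|g(t)-f_0(x)|\le\operatorname{osc}(1/(qK))$. This proves \eqref{eq:approx}.

Finally, $T^kg=T^k(g-g(i))$ for $k\ge1$. By \eqref{eq:local} and the uniform continuity of $f_0$ on $[-1,1]$, it follows that $u_i^*=f_0(i/K)+o(1)$ as $K\to\infty$, uniformly in $i$ and $q$. The points $i/K$ lie within $m/K$ of $\Omega$, on which $\rho\le f_0\le\norm{f_0}_\infty$. This gives the bounds on $u^*$.
\end{proof}

\end{document}
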